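\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
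\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\setminus}{\smallsetminus}

\title[The Riemann--Hilbert--Birkhoff problem in several variables]{Polarized Stokes data and the Riemann--Hilbert--Birkhoff problem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Riemann--Hilbert correspondence recovers a connection from its Stokes data, but not a system of differential equations with poles of minimal order. We prove that such a system exists whenever the connection preserves a Hermitian form that is positive at the real points. The system can be taken Hermitian, and is then unique up to a constant unitary matrix. This holds on the complement in $\C^n$ of any hypersurface with Zariski dense real points, for every $n$ and for arbitrary irregular singularities. Positivity also forces the residues to be constant and the exponential factors to be rational, and polynomial on $\C^n$. For D-modules of pure Gaussian type in any number of variables, we express the hypothesis through the Stokes multipliers on one line and determine when the Fourier--Laplace transform preserves it.
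\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Riemann--Hilbert correspondence of A.\ D'Agnolo and M.\ Kashiwara \cite{DK16}, a holonomic D-module is determined by topological data, however irregular it is. For D-modules of pure Gaussian type on the line, these data are four block-triangular Stokes multipliers. C.\ Sabbah \cite{Sab16} and A.\ Hohl \cite{Hoh22} computed their Fourier--Laplace transform for suitably placed parameters, and transformation rules for other classes are given in \cite{Moc18} and \cite{DH26}. All such descriptions determine a D-module only up to isomorphism. To return to differential equations, one also needs a basis in which the poles are no worse than the formal type requires. Finding one is Hilbert's twenty-first problem in the regular case and Birkhoff's problem in the irregular case.

Even in one variable this problem is not always solvable (see \cite{AB94}). In several variables there are positive results for regular singularities with unipotent or nearly trivial monodromy (see \cite{Aom78} and \cite{Hai86}). We know of no general global existence theorem that allows irregular singularities. In one variable, however, a reflection symmetry combined with positivity is known to help. A.\ S.\ Fokas and X.\ Zhou \cite{FZ92} used it to solve inverse monodromy problems for Painlev\'e equations. P.\ Boalch \cite{Boa01} proved that the Stokes map at a double pole is a diffeomorphism for skew-Hermitian coefficients. The analogue for a triple pole with distinct leading eigenvalues is stated by X.\ Xu in \cite[\S1.5]{Xu26}.

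Our aim is to show that positivity solves the problem in every dimension and for every type of singularity. Let $f_1,\dots,f_s\in\R[z_1,\dots,z_n]$, with $s\geq0$, be irreducible and pairwise non-proportional. We assume that each $f_j$ has a real zero at which $df_j\neq0$, and we put
\begin{equation}\label{eq:U}
U=\{z\in\C^n\mid f_1(z)\cdots f_s(z)\neq0\},\qquad D=\PP^n\setminus U.
\end{equation}
For a matrix-valued function $g$, write $g^\sharp(z)=g(\bar z)^*$, where $*$ is the conjugate transpose. A \emph{Hermitian system} is an integrable system
\begin{equation}\label{eq:herm}
i\,dy=Hy,\qquad H=\sum_jH_j\,dz_j,\qquad H_j=H_j^\sharp\in\cO(U)^{r\times r}.
\end{equation}
Examples are Knizhnik--Zamolodchikov equations at imaginary level and the multitime Landau--Zener models of \cite{CSS19}. Such a system preserves the form $y^\sharp y$. We call a connection \emph{polarized} if it is equipped with a horizontal Hermitian form that is positive definite at the real points. A horizontal form is a morphism of connections, so this notion involves no basis and can be read off from monodromy and Stokes data.

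The argument is organized as follows. Section~\ref{sec:lattices} recalls the Deligne--Malgrange lattice in the normalization that we need. In Section~\ref{sec:pol} we show that a polarized connection has such a lattice, and that the lattice is trivial on a general real line. This is the one-variable mechanism.

That mechanism is not sufficient for $n\geq2$. There are positive definite unimodular forms over $\R[z_1,z_2]$ that are not equivalent to constant ones \cite{Par76}. Moreover, an irregular connection may have turning points anywhere on $D$, including non-real points, where positivity gives no direct information. Section~\ref{sec:trivial} deals with both difficulties. After the resolution of turning points of K.\ Kedlaya \cite{Ked10} and T.\ Mochizuki \cite{Moc09}, flatness makes a second Chern class vanish, and the exceptional curves contribute with a definite sign. The case of equality gives the rigidity results of Section~\ref{sec:rigid}. Section~\ref{sec:normal} completes the proof, and the last two sections treat the pure Gaussian type.

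Our main result is the following.

\begin{thm}\label{thm:main}
Let $\cM$ be an algebraic flat connection of rank $r$ on the variety $U$ of \eqref{eq:U}, with arbitrary singularities along $D$.
\begin{itemize}
\item[(a)] If $h$ is a polarization of $\cM$, then $\cM$ has an $h$-orthonormal basis over $\cO(U)$, unique up to a constant unitary matrix. In this basis $\cM$ is a Hermitian system. The trivial bundle spanned by the basis is a Deligne--Malgrange lattice along every component of $D$, so all pole orders are minimal.
\item[(b)] In the situation of \textup{(a)}, let $\Gamma$ be a component of $D$. The formal decomposition along $\Gamma$ is unramified, and it induces on $\Gamma$ a constant orthogonal decomposition of $\C^r$. The residue is a constant skew-Hermitian matrix. The exponential factors are of the form $iq$, with $q$ a real rational function. If $U=\C^n$, one can take $q$ to be a polynomial.
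\item[(c)] Let $L$ be a very general real line that meets $D$ only in real points. Then $\cM$ admits a polarization if and only if $\cM|_{L\cap U}$ does.
\end{itemize}
\end{thm}

Part (b) applies to every system \eqref{eq:herm}. For a general irregular connection, the exponential factors can be multivalued along $\Gamma$ and can have poles at turning points. Part (c) reduces the hypothesis to a condition on ordinary Stokes matrices when $D$ is a union of hyperplanes, and we write this condition out for the pure Gaussian type in Theorem~\ref{thm:gauss}. Part (a) asserts existence and uniqueness; it gives no formula for $H$ in terms of the Stokes data.

\section{Connections and canonical lattices}\label{sec:lattices}

A \emph{connection} is an algebraic vector bundle with a flat connection $\nabla$ on a smooth complex variety. In a basis we write $\nabla=d+\omega$, so that \eqref{eq:herm} corresponds to $\omega=iH$. \emph{Very general} means outside a countable union of proper Zariski closed subsets, which may depend on the connection. Almost every real line is very general.

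We fix a $\Q$-subspace $\fa\subset\C$ such that
\[
i\R\subset\fa,\qquad \C=\Q\oplus\fa.
\]
It is stable under complex conjugation, and $\fa\cap\Z=0$.

Let $D$ be a divisor on a smooth variety $X$, and let $\cM$ be a connection on $X\setminus D$. Let $\Gamma$ be a component of $D$, with local ring $\cO_\Gamma$, completed local ring $\hO_\Gamma$ and local equation $x$. An \emph{\'etale extension} of $\hO_\Gamma$ is one obtained by a finite extension of the residue field.

We use the Levelt--Turrittin theorem in the following form (see \cite{Lev75}, \cite{Mal96} and \cite{Ked10}). After an \'etale extension and the extraction of a root of $x$, there is a unique decomposition $\cM=\bigoplus_\varphi\cM_\varphi$ in which $\nabla-d\varphi$ is regular singular on $\cM_\varphi$. The \emph{exponential factors} $\varphi$ are meromorphic, and they are distinct modulo functions without pole. The decomposition is determined by $\nabla_{x\partial_x}$ alone and is compatible with any extension of the residue field. It is \emph{unramified} if no root of $x$ is needed. In that case the exponents of the regular parts are complex constants, defined modulo $\Z$.

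\begin{defi}\label{def:can}
An $\cO_\Gamma$-lattice $\Lambda$ in the generic fibre of $\cM$ is \emph{canonical} if, over some \'etale extension $\cO'$ of $\hO_\Gamma$, there is a decomposition
\begin{equation}\label{eq:dec}
\Lambda\otimes\cO'=\bigoplus_\varphi\Lambda_\varphi
\end{equation}
such that $\nabla-d\varphi$ is logarithmic on $\Lambda_\varphi$ and its residue has all eigenvalues in $\fa$. The sum of these residues is an endomorphism $\Res_\Gamma$ of $\Lambda/x\Lambda$.

If canonical lattices exist along all components of $D$, the reflexive sheaf $E$ on $X$ that extends $\cM$ and has these stalks is the \emph{canonical extension}.
\end{defi}

This is the Deligne--Malgrange lattice of \cite{Mal96} for a particular choice of exponents. The pole order of $\nabla_{x\partial_x}$ on it is the largest pole order of the $\varphi$, which is a lower bound for every lattice.

\begin{lemma}\label{lem:can}
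\begin{itemize}
\item[(i)] A canonical lattice exists if and only if the formal decomposition is unramified and the exponents lie in $\Z+\fa$. It is unique, also after any extension of the residue field.
\item[(ii)] Canonical lattices are preserved by tensor products, duals and complex conjugation, and by pull-back to a divisor that dominates $\Gamma$ under a generically finite morphism.
\item[(iii)] Let $X=\PP^n$ and let $L$ be a very general linear subspace of positive dimension. The formal decompositions of $\cM|_L$ are the restrictions of those of $\cM$. In particular, $\cM$ has a canonical extension $E$ if and only if $\cM|_L$ has one, and the latter is then $E|_L$. Moreover, \eqref{eq:dec} induces a decomposition of the completed stalk of $E$ at a very general point of $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the identity of $\cM_\varphi$ has a pole of order $l>0$ with respect to two canonical lattices. Its leading coefficient intertwines the two residues up to a shift by $l$. This contradicts $\fa\cap\Z=0$ and proves uniqueness. For existence, take in each $\cM_\varphi$ Deligne's lattice with exponents in $\fa$. By uniqueness their sum is Galois stable, so it descends to $\cO_\Gamma$. This gives (i), and (ii) follows from the definition.

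A formal decomposition is described by countably many algebraic functions on $\Gamma$, namely the coefficients of finitely many series in a root of $x$. At a very general point of $\Gamma$, and at the generic points of $L\cap\Gamma$, all of these functions are unramified and regular, and the nonzero ones do not vanish. Hence the decomposition specializes, and distinct exponential factors stay distinct. Since the restriction of a reflexive sheaf to a general linear subspace is reflexive, (iii) follows.
\end{proof}

\section{Polarized connections}\label{sec:pol}

Let $U$ and $D$ be as in \eqref{eq:U}. Every component of $D$, including the hyperplane at infinity, is defined over $\R$ and has a Zariski dense set of real points.

\begin{defi}
A \emph{polarization} of a connection $\cM$ on $U$ is a pairing $h\colon\cM\times\cM\to\cO(U)$ on global sections, $\cO(U)$-linear in the first variable, with the following properties:
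\begin{itemize}
\item[(a)] $h(v,u)=h(u,v)^\sharp$;
\item[(b)] $\partial_jh(u,v)=h(\nabla_{\partial_j}u,v)+h(u,\nabla_{\partial_j}v)$ for $j=1,\dots,n$;
\item[(c)] $h$ is positive definite on the fibre at every real point of $U$.
\end{itemize}
\end{defi}

A polarization pairs the fibre at $z$ with the fibre at $\bar z$. It is horizontal, and therefore nondegenerate everywhere on $U$. The monodromy need not be unitary: the equation for $z^{it}$, with $t$ real, is polarized.

\begin{lemma}\label{lem:local}
A polarized connection has a canonical lattice along every component $\Gamma$ of $D$, and this lattice is self-dual with respect to $h$.
\end{lemma}

\begin{proof}
Choose an $h$-orthogonal basis $e_1,\dots,e_r$ of the generic fibre. The functions $g_j=h(e_j,e_j)$ are real, and they are non-negative at the real points where they are defined. Let $p$ be a general real point of $\Gamma$, and let $x,y_1,\dots,y_{n-1}$ be real \'etale coordinates centred at $p$ with $\Gamma=\{x=0\}$. Since $x$ changes sign near $p$, each $g_j$ has even order along $\Gamma$. After multiplying $e_j$ by a power of $x$, we may assume that $g_j$ is regular and positive at $p$. The lattice $\Lambda$ spanned by the $e_j$ is then self-dual. We show that it is canonical.

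Embed the field $\R(\Gamma)$ in $\R((y_1))\cdots((y_{n-1}))$. This orders it in such a way that functions with a positive value at $p$ are positive. Let $\mathbf R$ be its real closure. Then $\mathbf R(i)$ is an algebraic closure of $\C(\Gamma)$, and $h$ induces a positive definite Hermitian form on $(\Lambda/x\Lambda)\otimes\mathbf R(i)$.

Let $k\geq0$ be minimal such that $x^k\nabla_{x\partial_x}$ preserves $\Lambda$, and let $A$ be the induced endomorphism of $\Lambda/x\Lambda$. It is skew-adjoint, because $h$ is horizontal. By the spectral theorem over a real closed field, $A$ is diagonalizable with eigenvalues in $i\mathbf R$.

Suppose that $k>0$. If $A$ is scalar, we subtract $x^{-k}A$ from $\nabla_{x\partial_x}$. This lowers $k$ and keeps $h$ horizontal. If $A$ is not scalar, we adjoin its eigenvalues. The splitting lemma of \cite{Lev75} then decomposes the completed lattice into stable summands of smaller rank, and the reduction of $h$ is positive definite on each of them. By induction on the rank and on $k$, we obtain a decomposition \eqref{eq:dec} in which $\nabla_{x\partial_x}-x\partial_x\varphi$ preserves $\Lambda_\varphi$, with a residue $R$ whose eigenvalues lie in $i\mathbf R$.

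After inverting $x$ this is the Levelt--Turrittin decomposition, so it is preserved by each $\nabla_{\partial_{y_j}}$. Suppose that $\nabla_{\partial_{y_j}}-\partial_{y_j}\varphi$ has a pole of order $l>0$ on $\Lambda_\varphi$, with leading coefficient $B$. Flatness gives $[R,B]=lB$, which is impossible because the eigenvalues of $\operatorname{ad}R$ lie in $i\mathbf R$. Thus $\nabla-d\varphi$ is logarithmic. Its exponents are constants, so they lie in $\C\cap i\mathbf R=i\R\subset\fa$.
\end{proof}

The next statement is the algebraic form of the vanishing lemma used in \cite{FZ92}.

\begin{lemma}\label{lem:line}
The canonical extension $E$ of a polarized connection is trivial on a general real line.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, $h$ extends to $E$, and its discriminant has neither zeros nor poles in codimension one. Hence $c_1(E)=0$, and $h$ is nondegenerate wherever $E$ is locally free. A general real line $L$ lies in this locus. By continuity, $h$ is positive definite at every point of $L(\R)$.

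Let $v$ be a section of $E|_L$ that vanishes at a real point. The function $h(v,v)$ is regular on $L$, hence constant, hence zero. Therefore $v$ vanishes on $L(\R)$, and $v=0$. Thus $E|_L$ has no summand of positive degree. Since it has degree zero, it is trivial.
\end{proof}

\begin{lemma}\label{lem:const}
Every horizontal morphism between two Hermitian systems on $U$ is a constant matrix.
\end{lemma}

\begin{proof}
If $i\,dg=H'g-gH$, then $d\tr(g^\sharp g)=0$. Hence $g$ is bounded on the real points of $U$. It therefore has no pole along any component of $D$, so it is constant.
\end{proof}

\section{Triviality of the canonical extension}\label{sec:trivial}

No real structure is used in this section or the next, and $D$ may be any divisor in $\PP^n$.

\begin{thm}\label{thm:trivial}
Let $\cM$ be a connection on $\PP^n\setminus D$ with a canonical extension $E$. If $E$ is locally free along some line and trivial on it, then $E$ is trivial.
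\end{thm}

The essential case is $n=2$. We prepare it in three steps.

\subsection{Resolution of turning points}
Let $Y$ be a smooth surface and $D'$ a simple normal crossing divisor. Consider a vector bundle on $Y$ with a flat connection having poles on $D'$. We call it \emph{split} at $P\in D'$ if its completed stalk has a basis in which $\omega$ is block-diagonal, with blocks
\begin{equation}\label{eq:model}
d\psi\cdot\mathrm{Id}+R\,\frac{dx}{x}+R'\,\frac{dy}{y}.
\end{equation}
Here $D'\subset\{xy=0\}$ near $P$, the function $\psi$ lies in $\hO_P(*D')$, and $R,R'$ are commuting constant matrices with eigenvalues in $\fa$. At a smooth point of $D'$ we take $D'=\{x=0\}$ and $R'=0$.

\begin{lemma}\label{lem:alt}
Let $\cM$ be a connection on $\PP^2\setminus D$. There are smooth projective surfaces and morphisms
\[
\tau\colon Y\longrightarrow Y_0\xrightarrow{\ \pi\ }\PP^2,
\]
the first finite and the second birational, with the following properties. The divisors $D_0=\pi^{-1}(D)$ and $D'=\tau^{-1}(D)$ have simple normal crossings. The connection $\tau^*\cM$ has a canonical extension $\tE$, which is split at every point of $D'$.
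\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{Moc09} (see also \cite{Ked10}), there is a $\pi$ such that $\pi^*\cM$ has a good formal structure at every point of $D_0$. We only use the following consequence. After extracting $N$-th roots of the local equations of $D_0$, the formal completion at the point is a direct sum of regular connections twisted by forms $d\psi$. A formal regular connection has a basis with matrix $R\,dx/x+R'\,dy/y$, where $R$ and $R'$ are constant and commute (see \cite[\S4.1]{Ked10}). One can take $N=r!$ at all points, since the local Galois group permutes at most $r$ exponential factors.

There are finitely many exponents modulo $\frac1N\Z$ along the components of $D_0$. We may therefore enlarge $N$ so that $N$ times each of them lies in $\Z+\fa$. Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz04} gives a finite cover $Y\to Y_0$ such that $Y$ is smooth, $D'$ has simple normal crossings, and the pull-back of each component of $D_0$ is divisible by $N$.

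At each $P\in D'$ we obtain a basis of the form \eqref{eq:model}, with eigenvalues in $\Z+\fa$. Multiplying each joint generalized eigenspace of $R$ and $R'$ by a monomial moves the eigenvalues into $\fa$. By Lemma~\ref{lem:can}(i), the canonical extension $\tE$ exists. It is locally free because $Y$ is a surface. Its completed stalk at $P$ and the lattice spanned by our basis are free modules that agree at all primes of height one, by the uniqueness in Lemma~\ref{lem:can}(i). Hence they are equal.
\end{proof}

\subsection{Chern classes}
For logarithmic connections, the next proposition follows from the residue formulas of \cite{Oht82} and \cite[Appendix B]{EV86}. Mochizuki \cite{Moc11} proved the corresponding vanishing for the parabolic Chern numbers of good Deligne--Malgrange filtered bundles. We give a proof for our normalization.

\begin{prop}\label{prop:chern}
The class $c_1(\tE)$ is numerically trivial, and $\ch_2(\tE)=0$.
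\end{prop}

\begin{proof}
On a smooth curve not contained in $D'$, the degree of $\det\tE$ is minus the sum of the residues of its connection. By \eqref{eq:model}, this sum lies in $\fa$, because exact forms have no residue. The degree is an integer, so it is zero. Such curves generate the N\'eron--Severi group, which proves the first assertion.

Let $\alpha\in H^1(Y,\End\tE\otimes\Omega^1)$ be the Atiyah class, so that $\tr(\alpha\cup\alpha)=\pm2\ch_2(\tE)$. Let $Z$ be a multiple of $D'$ that bounds the poles of $\nabla$. The polar part of $\nabla$ is a section $\beta$ of $\End\tE\otimes\Omega^1(Z)|_Z$, and its coboundary is $\pm\alpha$. Hence $\pm\tr(\alpha\cup\alpha)$ is the coboundary of
\[
\tr(\beta\wedge\alpha|_Z)\in H^1\big(Z,\Omega^2(Z)|_Z\big).
\]
Choose connections without poles, $\nabla_\Gamma$ and $\nabla_P$, on the completed stalks of $\tE$ at the generic points of the components $\Gamma$ of $D'$ and at the closed points $P\in D'$. The differences $\nabla_\Gamma-\nabla_P$ represent $\alpha|_Z$, and $\nabla-\nabla_\Gamma$ represents $\beta$ along $\Gamma$. The trace map of Serre duality is a sum of residues (see \cite{Yek92}), so
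\begin{equation}\label{eq:res}
\pm2\ch_2(\tE)=\sum_\Gamma\sum_{P\in\Gamma}\res_{P,\Gamma}\tr\big((\nabla-\nabla_\Gamma)\wedge(\nabla_\Gamma-\nabla_P)\big).
\end{equation}
Here $\Gamma=\{x=0\}$, and $\res_{P,\Gamma}$ is the coefficient of $\frac{dx}{x}\wedge\frac{dy}{y}$ in the expansion over $\C((y))((x))$. It vanishes on exact forms, and extracting a root of $y$ only multiplies it by a positive integer.

Let $\nabla_P$ be the connection for which the basis in \eqref{eq:model} is horizontal. To define $\nabla_\Gamma$, take $\cO'$ Galois in \eqref{eq:dec}. By Galois descent we can choose bases of the $\Lambda_\varphi$ that are permuted by the Galois group. Declaring them horizontal defines a connection $\nabla_\Gamma$ over $\hO_\Gamma$. Then
\begin{equation}\label{eq:three}
\nabla-\nabla_\Gamma=\bigoplus_\varphi d\varphi+\Res_\Gamma\frac{dx}{x}+(\text{terms without pole along }\Gamma).
\end{equation}

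Put $\theta=\nabla_\Gamma-\nabla_P$. It has no pole along $\Gamma$, so the last term of \eqref{eq:three} contributes nothing to \eqref{eq:res}. By uniqueness of the formal decomposition, the blocks \eqref{eq:model} refine \eqref{eq:dec}. Hence $\theta$ preserves each $\Lambda_\varphi$. Its trace there is $dg_\varphi/g_\varphi$, where $g_\varphi$ is the determinant of a change of basis. The first term of \eqref{eq:three} thus gives the exact form $\sum_\varphi d\varphi\wedge dg_\varphi/g_\varphi$, and it also contributes nothing.

By \eqref{eq:model}, $\Res_\Gamma$ is an everywhere regular endomorphism of $\tE|_\Gamma$. The middle term of \eqref{eq:three}, summed over $P$, gives the Serre pairing of $\Res_\Gamma$ with the Atiyah class of $\tE|_\Gamma$. Up to sign, this pairing sends a projector to the degree of its image, and it sends a nilpotent endomorphism to zero \cite{Ati57}. The contribution of $\Gamma$ is therefore $\pm\sum_\lambda\lambda\deg\tE_{\Gamma,\lambda}$, where the $\tE_{\Gamma,\lambda}$ are the generalized eigenbundles of $\Res_\Gamma$. All $\lambda$ lie in $\fa$, so $2\ch_2(\tE)\in\fa\cap\Z=0$.
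\end{proof}

\subsection{The contracted curves}

\begin{lemma}\label{lem:neg}
Let $\tau\colon Y\to\PP^2$ be a generically finite morphism from a smooth projective surface. Let $E$ and $\tE$ be vector bundles on $\PP^2$ and $Y$, with $\tE=\tau^*E$ outside the curves contracted by $\tau$. Then
\[
\ch_2(\tE)\leq\deg\tau\cdot\ch_2(E).
\]
If equality holds and $E$ is trivial, then $\tE=\tau^*E$ on all of $Y$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset\PP^2$ be the finite set of images of contracted curves. General sections of a large twist of $E$ define a filtration of $E$ whose quotients $G_j$ are torsion-free of rank one and invertible near $\Sigma$. Outside $\Sigma$, the morphism $\tau$ is finite and flat. Hence $\tau^*E$ is filtered with torsion-free quotients $\tau^*G_j$.

The same flag in the generic fibre filters $\tE$ by saturated subsheaves. The quotients agree with $\tau^*G_j$ outside the contracted curves, so they have the form $\tau^*G_j\otimes I_j(Z_j)$. Here $Z_j$ is a divisor supported on the contracted curves, and $I_j$ is an ideal of finite colength $l_j$ cosupported on them. Since $Z_j\cdot c_1(\tau^*G_j)=0$, we get
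\[
\ch_2(\tE)=\ch_2(\tau^*E)+\sum_j\Big(\frac{Z_j^2}{2}-l_j\Big).
\]
The intersection form on the contracted curves is negative definite, and the inequality follows.

Equality forces $Z_j=0$ and $l_j=0$ for every filtration with the stated properties. If $E$ is trivial, we may use any constant flag. Its first step shows that every constant vector is a section of $\tE$. Thus $\tau^*E\subset\tE$, and the two bundles have the same graded pieces, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
There is nothing to prove for $n=1$. Triviality is an open condition, so $E$ is trivial on a general line, and $c_1(E)=0$.

Let $n=2$. By Lemma~\ref{lem:can}(ii), the bundle $\tE$ of Lemma~\ref{lem:alt} agrees with $\tau^*E$ outside the contracted curves. Proposition~\ref{prop:chern} and Lemma~\ref{lem:neg} give $\ch_2(E)\geq0$. Restriction to general lines shows that $H^0(E(-1))=0$ and that $H^2(E(-1))=H^0(E^\vee(-2))^*=0$. By the Riemann--Roch theorem,
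\[
\dim H^1(E(-1))=-\chi(E(-1))=-\ch_2(E)\leq0.
\]
Hence $H^1(E(-1))=0$.

Let $n\geq3$. By Lemma~\ref{lem:can}(iii) and induction, $E$ is trivial on a very general hyperplane. Therefore $H^1(E(j-1))\to H^1(E(j))$ is surjective for all $j$. These groups vanish for $j\ll0$ because $E$ is reflexive. Again $H^1(E(-1))=0$.

In both cases, a basis of sections on a very general hyperplane lifts to a morphism $\cO^r\to E$. It is an isomorphism near that hyperplane, hence outside a finite set. Both sheaves are reflexive, so it is an isomorphism.
\end{proof}

\section{Exponential factors and residues}\label{sec:rigid}

\begin{thm}\label{thm:rigid}
Let $\cM$ be a connection on $\PP^n\setminus D$ with canonical extension $\cO^r$, and let $\Gamma$ be a component of $D$. Then $\Res_\Gamma$ is a constant matrix, and \eqref{eq:dec} reduces modulo $x$ to a constant decomposition of $\C^r$. The decomposition \eqref{eq:dec} is defined over $\hO_\Gamma$, and the exponential factors are represented by rational functions. If $D$ is the hyperplane at infinity, they are represented by polynomials.
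\end{thm}

\begin{proof}
The case $n=1$ is clear. Let $n=2$, and keep the notation of Lemma~\ref{lem:alt}. Both $\ch_2(\tE)$ and $\ch_2(E)$ vanish, so Lemma~\ref{lem:neg} gives $\tE=\tau^*E=\cO_Y^r$.

Let $\Gamma'$ be a component of $D'$, and restrict the projectors of \eqref{eq:dec} to $\Gamma'$. Their entries are algebraic functions on $\Gamma'$. Since $\tE$ is split, every branch of these functions is holomorphic at every point of $\Gamma'$. The curve is compact, so the projectors are constant. The same argument applies to $\Res_{\Gamma'}$.

Now let $\Gamma_0$ be any component of $D_0$, and let $\Gamma'$ lie above it. Choose a finite Galois extension $\cO''$ of $\hO_{\Gamma_0}$, possibly ramified, that contains $\hO_{\Gamma'}$ and over which the decomposition is defined. The Galois group permutes the summands of $(\cO'')^r$ and fixes their constant reductions. Hence it fixes every summand, and it fixes every $\varphi$ modulo $\cO''$. By averaging, we may take $\varphi$ in the fraction field of $\hO_{\Gamma_0}$, so it is represented by a rational function. Taking for $\Gamma_0$ the strict transform of $\Gamma$ proves all assertions but the last, since $\Res_{\Gamma'}$ is a positive integer multiple of the pull-back of $\Res_\Gamma$.

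Suppose that $D$ is a line. Let $\varphi$ be an exponential factor along a component $\Gamma_0$ of $D_0$, and let $P\in\Gamma_0$. In the formal decomposition of $\pi^*\cM$ at $P$, some $\psi$ has polar part $\varphi$ along $\Gamma_0$. If a second component passes through $P$, the polar part of $\psi$ along it is an exponential factor there. We have just seen that neither polar part contains fractional powers of the coordinates. After discarding its holomorphic terms, $\psi$ therefore lies in $\hO_P(*D_0)$.

The dual graph of $D_0$ is a tree. Starting from a given $\varphi$ on the strict transform of $D$, we can thus choose successively one exponential factor on each component, such that the two choices at each node come from a single $\psi$. These choices form a global section of $\cO_{Y_0}(*D_0)/\cO_{Y_0}$, since this can be checked on completed stalks. As $H^1(Y_0,\cO)=0$, the section is the polar part of a function regular outside $D_0$. Such a function is a polynomial.

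Let $n\geq3$. The restricted projectors and $\Res_\Gamma$ are algebraic functions on $\Gamma$ that are constant along very general plane sections. Hence they are constant, and the Galois argument applies as before. If $D$ is the hyperplane at infinity, move the origin to a very general point and write $\varphi=\sum_{k\geq1}\varphi_k$, with $\varphi_k$ rational and homogeneous of degree $k$. Each $\varphi_k$ restricts to a polynomial on a very general plane through the origin, so it is a polynomial.
\end{proof}

\section{The Hermitian normal form}\label{sec:normal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) By Lemmas~\ref{lem:local} and~\ref{lem:line} and Theorem~\ref{thm:trivial}, the canonical extension $E$ exists and is trivial. On $H^0(\PP^n,E)$ the form $h$ takes constant values and is positive definite. In an orthonormal basis, horizontality of $h$ says that $\omega^\sharp=-\omega$, where $dz_j^\sharp=dz_j$. This gives a Hermitian system. Uniqueness follows from Lemma~\ref{lem:const}.

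(b) In view of Theorem~\ref{thm:rigid}, only the reality statements remain. Since $h$ is horizontal, $h(\Lambda_\varphi,\Lambda_{\varphi'})=0$ unless $\varphi+\varphi'^\sharp$ has no pole along $\Gamma$. The reduction of $\Lambda_\varphi$ is a nonzero subspace of $\C^r$, so $h(\Lambda_\varphi,\Lambda_\varphi)\neq0$. We may therefore replace $\varphi$ by $(\varphi-\varphi^\sharp)/2$, which is $i$ times a real function. It follows that distinct summands are orthogonal. The connection $\nabla-\bigoplus d\varphi$ then preserves $h$, so its residue is skew-Hermitian.

(c) A polarization of $\cM$ restricts to $L$. Conversely, suppose that $\cM|_L$ is polarized. By (a) for $n=1$, its canonical extension exists and is trivial. Lemma~\ref{lem:can}(iii) and Theorem~\ref{thm:trivial} give the same conclusion for $\cM$. Choose a basis of $H^0(\PP^n,E)$ that is orthonormal on $L$. The flat connections $d+\omega$ and $d-\omega^\sharp$ have the same restriction to $L$, and we must show that they are equal.

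Let $\mathcal N$ be the connection of homomorphisms between them. By Lemma~\ref{lem:can}(ii), its canonical extension is the trivial bundle of $r\times r$ matrices. The identity matrix is horizontal along $L\cap U$, so it extends uniquely to a horizontal section $g$ on the formal neighbourhood of $L\cap U$.

Let $p\in L\cap D$. By Lemma~\ref{lem:can}(iii), the completed stalk of $\mathcal N$ at $p$ decomposes according to exponential factors, and the nonzero factors keep their poles on $L$. No two exponents in $\fa$ differ by a nonzero integer, so the summand with $\varphi=0$ has a basis with matrix $R\,dx/x$. A formal horizontal section along $L$ lies in this summand and is a constant vector in $\ker R$. It therefore extends to a horizontal element of the completed stalk. By uniqueness this extension agrees with $g$, so $g$ has no pole at $p$.

The entries of $g$ are thus regular functions on every infinitesimal neighbourhood of $L$ in $\PP^n$. The conormal bundle of $L$ is $\cO(-1)^{n-1}$, so these functions are constant. Hence $g=\mathrm{Id}$, and $\omega=-\omega^\sharp$.
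\end{proof}

For regular singularities, the theorem describes the equations completely.

\begin{cor}
Let $V$ be a local system on $U$ with a flat Hermitian pairing between the fibres $V_z$ and $V_{\bar z}$, positive definite for real $z$. Then $V$, with its pairing, is the local system of solutions of a system
\[
i\,dy=\sum_{j=1}^st_j\,\frac{df_j}{f_j}\,y
\]
with constant Hermitian matrices $t_j$, which are unique up to simultaneous unitary conjugation.
\end{cor}

\begin{proof}
By \cite{Del70}, $V$ comes from a regular connection, and the pairing comes from a polarization. In the basis of Theorem~\ref{thm:main}, the poles are logarithmic, with constant residues $it_j$ along $f_j=0$. The entries of $H-\sum t_j\,df_j/f_j$ are regular on $\C^n$ and logarithmic at infinity. They are sections of a bundle isomorphic to $\cO(-1)^n$, so they vanish.
\end{proof}

\begin{rem}
The assumption on the real points of $D$ cannot be dropped. Let $u=1+z_1^2+z_2^2$, and let $\cM$ be the direct image to $\{u\neq0\}$ of the connection $d+i\,d\sqrt u$ on the double cover. The form $\diag(1,u)$ in the basis $1,\sqrt u$ is a polarization. Its determinant is not of the form $gg^\sharp$ for a unit $g$, so there is no orthonormal basis. Moreover, the exponential factors $\pm i\sqrt{z_1^2+z_2^2}$ at infinity are not rational.
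\end{rem}

\section{Stokes multipliers}\label{sec:stokes}

We now express polarizability through Stokes multipliers, in the case needed for the Gaussian type. Let $n=1$ and
\[
Q=\diag(q_1\mathrm{Id}_{r_1},\dots,q_m\mathrm{Id}_{r_m}),\qquad q_j=\tfrac12a_jz^2+b_jz,
\]
with real $a_1<\dots<a_m$ and real $b_j$. Let $\cM$ be a connection on $\C$ with exponential factors $iq_j$ of multiplicities $r_j$. We recall its Stokes data (see \cite{Sib90} and \cite{Mal91}, and \cite[\S\S6--8]{Hoh22} for $b_j=0$).

There is a formal fundamental matrix $\widehat Fe^{-iQ}z^{-i\mu}$, with $\widehat F\in\mathrm{GL}_r(\C((1/z)))$ and $\mu$ constant and block-diagonal. For $k\in\Z/4\Z$, there is a unique fundamental matrix $Y_k$ such that
\[
Y_k\,e^{iQ}(i^{1-k}z)^{i\mu}\sim\widehat F\qquad\text{in the half-plane }\operatorname{Re}(i^{1-k}z)>0.
\]
The Stokes multipliers are defined by $Y_k=Y_{k+1}\sigma_k$. They are upper block-triangular for odd $k$ and lower block-triangular for even $k$. Each has block-diagonal part $e^{\pi\mu/2}$, and $\sigma_4\sigma_3\sigma_2\sigma_1=\mathrm{Id}$. Every collection $(\mu,\sigma_k)$ with these properties comes from a connection on $\C$. The \emph{scattering matrix} is $S=\sigma_4\sigma_3$, so that $Y_3=Y_1S$.

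\begin{prop}\label{prop:stokes}
The connection $\cM$ admits a polarization if and only if the formal fundamental matrix can be chosen such that
\begin{equation}\label{eq:cond}
\mu\text{ is Hermitian and }\sigma_4\sigma_3\text{ is unitary.}
\end{equation}
\end{prop}

\begin{proof}
Let $\cM$ be polarized, and take an orthonormal basis adapted to the decomposition in Theorem~\ref{thm:main}(b). Then there is a unique formal fundamental matrix with $\widehat F=\mathrm{Id}+O(1/z)$, and its $\mu$ is Hermitian. The map $Y\mapsto(Y^\sharp)^{-1}$ preserves fundamental matrices. Uniqueness gives first $\widehat F^\sharp\widehat F=\mathrm{Id}$, and then $Y_1^\sharp Y_1=Y_3^\sharp Y_3=\mathrm{Id}$. Hence $S$ is unitary.

Conversely, \eqref{eq:cond} gives $\sigma_2\sigma_1=\sigma_3^*\sigma_4^*$. By uniqueness of the block Gauss decomposition, $\sigma_1=\sigma_4^*$ and $\sigma_2=\sigma_3^*$. Therefore
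\[
G\coloneqq Y_1Y_1^\sharp=Y_2Y_4^\sharp=Y_3Y_3^\sharp=Y_4Y_2^\sharp.
\]
In the $k$-th half-plane, the $k$-th expression is asymptotic to $\widehat F\widehat F^\sharp$. Thus $G$ and $G^{-1}$ are entire functions of polynomial growth, hence polynomials. The form $y^\sharp G^{-1}y$ is horizontal and is positive on $\R$.
\end{proof}

We record the resulting solution of the inverse problem on the line. For blocks of size one, compare \cite[\S1.5]{Xu26}.

\begin{cor}
Fix $Q$. Sending $B$ to the scattering matrix of $iy'=(Q'+B)y$ defines a bijection between
\begin{itemize}
\item Hermitian matrices $B$ with zero diagonal blocks, and
\item unitary matrices of the form $N_-\Delta N_+$, where $N_-$ and $N_+$ are lower and upper block-unipotent and $\Delta$ is block-diagonal and positive definite.
\end{itemize}
\end{cor}

\begin{proof}
Such a system has a formal solution with $\widehat F=\mathrm{Id}+O(1/z)$ and exponential part $e^{-iQ}$. Its scattering matrix has the stated form, with $\Delta=e^{\pi\mu}$. The matrix $S$ determines $\mu$ and all $\sigma_k$. For two systems with the same $S$, the quotient $\widetilde Y_kY_k^{-1}$ is independent of $k$ and tends to $\mathrm{Id}$ at infinity. By Liouville's theorem the systems coincide.

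Given $S$, put $\mu=\pi^{-1}\log\Delta$, $\sigma_4=\sigma_1^*=N_-\Delta^{1/2}$ and $\sigma_3=\sigma_2^*=\Delta^{1/2}N_+$. The corresponding connection is polarized by $G^{-1}$. In an orthonormal basis we have $\widehat F\widehat F^\sharp=\mathrm{Id}$. So $\widehat F$ has no pole, and a constant unitary change of basis gives $\widehat F=\mathrm{Id}+F_1/z+\cdots$. Now $H$ is the polynomial part of $\widehat FQ'\widehat F^{-1}$, which is $Q'+[F_1,Q'']$. The commutator has zero diagonal blocks.
\end{proof}

For blocks of size one, this is the multistate Landau--Zener model. The leading principal minors of its scattering matrix are positive by the formulas of \cite{SLC16}, and the corollary shows that there is no further restriction on the unitary matrix $S$.

\section{Pure Gaussian type and the Fourier--Laplace transform}

We say that a connection on $\C^n$ is of \emph{pure Gaussian type} if its exponential factors along the hyperplane at infinity are quadratic forms. If it admits a polarization, Theorem~\ref{thm:main}(b) shows that they are of the form
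\[
iq_j,\qquad q_j=\tfrac12\langle A_jz,z\rangle\qquad(j=1,\dots,m),
\]
with distinct real symmetric matrices $A_j$. Let $r_j$ be the multiplicities, and put $Q=\diag(q_j\mathrm{Id}_{r_j})$. If $A_j-A_k$ has rank one, choose a real vector $\ell_{jk}=\ell_{kj}$ with $A_j-A_k=\pm\ell_{jk}\ell_{jk}^{\mathsf T}$. Otherwise put $\ell_{jk}=0$.

\begin{thm}\label{thm:gauss}
For a connection $\cM$ on $\C^n$ with these exponential factors, the following are equivalent.
\begin{itemize}
\item[(i)] $\cM$ admits a polarization.
\item[(ii)] The Stokes data of $\cM$ on a very general real line can be chosen to satisfy \eqref{eq:cond}.
\item[(iii)] $\cM$ is isomorphic to a system $i\,dy=(dQ+B)y$, where $B\wedge B=0$ and $B$ has the blocks
\[
B_{jk}=b_{jk}\,\langle\ell_{jk},dz\rangle,\qquad b_{jk}=b_{kj}^*\in\C^{r_j\times r_k}.
\]
\end{itemize}
For a given polarization, $B$ is unique up to conjugation by $\prod_j\mathrm U(r_j)$.
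\end{thm}

\begin{proof}
On a very general real line, the $q_j$ have distinct leading coefficients. Hence (i) and (ii) are equivalent by Theorem~\ref{thm:main}(c) and Proposition~\ref{prop:stokes}. Clearly (iii) implies (i).

Assume (i), and take an orthonormal basis adapted to the decomposition in Theorem~\ref{thm:main}(b). It is unique up to $\prod_j\mathrm U(r_j)$. There is a formal gauge transformation $\mathrm{Id}+F_1+F_2+\cdots$, with $F_k$ rational and homogeneous of degree $-k$, that takes $\omega$ to $i\,dQ$ plus a logarithmic form. In a form that is logarithmic at infinity, the coefficients of the $dz_j$ have negative degree. Hence $H=dQ+[F_1,dQ]$ up to terms of negative degree.

Since $H$ is polynomial, $H=dQ+B$, where $B$ is constant and Hermitian with zero diagonal blocks. Flatness now says that $H\wedge H=0$, that is,
\[
d(q_j-q_k)\wedge B_{jk}=0,\qquad B\wedge B=0.
\]
If $B_{jk}\neq0$, the first equation forces $A_j-A_k$ to have rank one and the entries of $B_{jk}$ to be multiples of $\langle\ell_{jk},dz\rangle$.
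\end{proof}

Systems of the form (iii) are the multitime Landau--Zener models studied in \cite{CSS19}, with complex couplings and multiplicities allowed. Their linear form is an assumption there. By Theorem~\ref{thm:gauss}, it follows from the formal type and a condition on four Stokes multipliers.

Finally, the normal form lets us compute the Fourier--Laplace transform by substitution. We use the kernel $e^{-i\langle z,w\rangle}$, so that $\partial_z\mapsto iw$ and $z\mapsto i\partial_w$.

\begin{cor}
Suppose that all $A_j$ are invertible. The Fourier--Laplace transform of the system in Theorem~\ref{thm:gauss}\textup{(iii)} is
\begin{equation}\label{eq:FT}
i\,\partial_w\widehat y_j=-A_j^{-1}w\,\widehat y_j-\sum_kA_j^{-1}\ell_{jk}\,b_{jk}\,\widehat y_k.
\end{equation}
It preserves the Hermitian form $\sum_j\det(A_j)\,\widehat y_j^{\,\sharp}\,\widehat y_j$. If $\cM$ is irreducible, the transform admits a polarization if and only if all $\det A_j$ have the same sign.
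\end{cor}

\begin{proof}
Substituting in $i\,\partial_zy_j=A_jz\,y_j+\sum_k\ell_{jk}b_{jk}y_k$ gives \eqref{eq:FT}. If $\ell_{jk}\neq0$, corresponding columns of $A_j$ and $A_k$ differ by multiples of $\ell_{jk}$. Cramer's rule then gives
\[
\det(A_j)\,A_j^{-1}\ell_{jk}=\det(A_k)\,A_k^{-1}\ell_{jk},
\]
which says that the stated form is horizontal. The Fourier--Laplace transform preserves irreducibility. By Schur's lemma, a horizontal Hermitian form on an irreducible connection is unique up to a real factor, and the last assertion follows.
\end{proof}

For $n=1$, the sign condition says that the Gaussian parameters lie on one half-line through the origin. This is the aligned case of \cite{Sab16} and \cite{Hoh22}.

\begin{thebibliography}{Moc18}

\bibitem[AB94]{AB94} D. V. Anosov and A. A. Bolibruch, \emph{The Riemann--Hilbert problem}, Aspects of Mathematics {\bf E22}, Vieweg, Braunschweig 1994.

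\bibitem[Aom78]{Aom78} K. Aomoto, \emph{Fonctions hyperlogarithmiques et groupes de monodromie unipotents}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 25} (1978), 149--156.

\bibitem[Ati57]{Ati57} M. F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. {\bf 85} (1957), 181--207.

\bibitem[Boa01]{Boa01} P. Boalch, \emph{Stokes matrices, Poisson Lie groups and Frobenius manifolds}, Invent. Math. {\bf 146} (2001), 479--506.

\bibitem[CSS19]{CSS19} V. Y. Chernyak, N. A. Sinitsyn and C. Sun, \emph{Multitime Landau--Zener model: classification of solvable Hamiltonians}, \texttt{arXiv:1911.12219}.

\bibitem[DK16]{DK16} A. D'Agnolo and M. Kashiwara, \emph{Riemann--Hilbert correspondence for holonomic D-modules}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 123} (2016), 69--197.

\bibitem[Del70]{Del70} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Mathematics {\bf 163}, Springer, Berlin 1970.

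\bibitem[DH26]{DH26} J. Dou\c{c}ot and A. Hohl, \emph{Combinatorics of the Fourier transform: Stokes data, Gale duality and frieze patterns}, \texttt{arXiv:2608.17992}.

\bibitem[EV86]{EV86} H. Esnault and E. Viehweg, \emph{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. {\bf 86} (1986), 161--194.

\bibitem[FZ92]{FZ92} A. S. Fokas and X. Zhou, \emph{On the solvability of Painlev\'e II and IV}, Comm. Math. Phys. {\bf 144} (1992), 601--622.

\bibitem[Hai86]{Hai86} R. M. Hain, \emph{On a generalization of Hilbert's 21st problem}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 19} (1986), 609--627.

\bibitem[Hoh22]{Hoh22} A. Hohl, \emph{D-modules of pure Gaussian type and enhanced ind-sheaves}, Manuscripta Math. {\bf 167} (2022), 435--467.

\bibitem[Ked10]{Ked10} K. S. Kedlaya, \emph{Good formal structures for flat meromorphic connections, I: Surfaces}, Duke Math. J. {\bf 154} (2010), 343--418.

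\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, Berlin 2004.

\bibitem[Lev75]{Lev75} A. H. M. Levelt, \emph{Jordan decomposition for a class of singular differential operators}, Ark. Mat. {\bf 13} (1975), 1--27.

\bibitem[Mal91]{Mal91} B. Malgrange, \emph{\'Equations diff\'erentielles \`a coefficients polynomiaux}, Progress in Mathematics {\bf 96}, Birkh\"auser, Boston 1991.

\bibitem[Mal96]{Mal96} B. Malgrange, \emph{Connexions m\'eromorphes II: le r\'eseau canonique}, Invent. Math. {\bf 124} (1996), 367--387.

\bibitem[Moc09]{Moc09} T. Mochizuki, \emph{Good formal structure for meromorphic flat connections on smooth projective surfaces}, Adv. Stud. Pure Math. {\bf 54} (2009), 223--253.

\bibitem[Moc11]{Moc11} T. Mochizuki, \emph{Wild harmonic bundles and wild pure twistor D-modules}, Ast\'erisque {\bf 340} (2011).

\bibitem[Moc18]{Moc18} T. Mochizuki, \emph{Stokes shells and Fourier transforms}, \texttt{arXiv:1808.01037}.

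\bibitem[Oht82]{Oht82} M. Ohtsuki, \emph{A residue formula for Chern classes associated with logarithmic connections}, Tokyo J. Math. {\bf 5} (1982), 13--21.

\bibitem[Par76]{Par76} S. Parimala, \emph{Failure of a quadratic analogue of Serre's conjecture}, Bull. Amer. Math. Soc. {\bf 82} (1976), 962--964.

\bibitem[Sab16]{Sab16} C. Sabbah, \emph{Differential systems of pure Gaussian type}, Izv. Math. {\bf 80} (2016), 189--220.

\bibitem[Sib90]{Sib90} Y. Sibuya, \emph{Linear differential equations in the complex domain: problems of analytic continuation}, Translations of Mathematical Monographs {\bf 82}, Amer. Math. Soc., Providence 1990.

\bibitem[SLC16]{SLC16} N. A. Sinitsyn, J. Lin and V. Y. Chernyak, \emph{Constraints on scattering amplitudes in multistate Landau--Zener theory}, \texttt{arXiv:1609.06285}.

\bibitem[Xu26]{Xu26} X. Xu, \emph{On a factorization of Stokes matrices at a third order pole via isomonodromy deformation}, \texttt{arXiv:2611.41194}.

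\bibitem[Yek92]{Yek92} A. Yekutieli, \emph{An explicit construction of the Grothendieck residue complex}, Ast\'erisque {\bf 208} (1992).

\end{thebibliography}
\end{document}
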